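# A short proof that 3-EFX allocations of chores can be computed in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin, Fang, Li, Liu and Chen, and independently Murhekar, recently showed that a $(3+\varepsilon)$-EFX allocation of additive chores can be computed in time polynomial in the input length and $1/\varepsilon$. We give a short proof that uses only textbook linear programming. It also removes the $\varepsilon$.

## 1. Introduction

There are $n$ agents and a set $M$ of $m$ indivisible chores. Agent $i$ has a rational cost $c_i(g)\ge 0$ for chore $g$, and $c_i(S)=\sum_{g\in S}c_i(g)$. An *allocation* is a partition $(X_1,\dots,X_n)$ of $M$ into possibly empty bundles. It is *$\alpha$-EFX* if
$$c_i(X_i\setminus\{g\})\le \alpha\, c_i(X_j)\qquad\text{for all agents } i,j \text{ and all } g\in X_i .$$

**Known results.** Exact EFX allocations ($\alpha=1$) need not exist [5]. Zhou and Wu [6] achieved $\alpha=O(n^2)$ in polynomial time. Garg, Murhekar and Qin [3] proved existence for $\alpha=4$, and Garg and Murhekar [4] for $\alpha=2$, without polynomial-time algorithms for general $n$. The best known algorithmic guarantee is $\alpha=3+\varepsilon$, in time polynomial in the input length and $1/\varepsilon$. It is due to Qin et al. [1, Theorem 1.1] and, independently for positive costs, to Murhekar [2]. We prove the following theorem, which implies theirs.

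**Theorem.** *For nonnegative rational additive costs, a 3-EFX allocation can be computed in time polynomial in the input length.*

**What is new.** Like [1, 2], we follow the outline of [3]: find prices, round a fractional allocation, and repair the envy caused by expensive chores. Two observations shorten the proof.

1. *No earning-restricted equilibrium is needed.* Both earlier proofs approximate such an equilibrium. For this, [1] uses water-filling, minimum cuts and an entropy potential, and [2] uses mirror ascent on a nonconvex max–min program. Murhekar [2] points out that simply bounding the prices can exclude these equilibria. We bound the prices anyway, and allow a chore whose price reaches the bound to go to *any* agent. This is harmless, because the repair step reassigns such chores. The constraints are then linear, and the iteration of Chaudhury, Kroer, Mehta and Nan [7] applies. Its convergence follows from the AM–GM inequality.

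2. *The repair is one greedy pass.* Each agent in turn merges the piles she finds cheapest, whoever owns them. This replaces the two passes, envy tests and three kinds of exchange in [1], and the flexible threshold followed by chore swaps in [2]. The same pass handles few chores and zero costs, for which [1] uses a second algorithm and a perturbation argument.

Our rounding is the standard shifting along cycles and paths (see [8]). A rule for choosing the direction of each shift removes the $\varepsilon$.

The only outside facts we use are the following [9]. If a rational linear objective is bounded below on a nonempty rational polyhedron containing no line, then an optimal vertex and an optimal dual solution can be found in polynomial time. They satisfy complementary slackness. Every vertex has encoding length polynomial in that of the constraints.

## 2. Merging

The first lemma is essentially the EFX case of the reallocation lemma of [1], which extends the chore swaps of [3, 4]. The algorithm and its proof are new. Think of $H$ as the chores that everyone finds heavy.

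**Lemma 1.** *Suppose we are given an allocation $Y$, a set $H\subseteq M$, and numbers $\tau_i\ge0$. Put $k_i=|Y_i\cap H|$, and assume that for every agent $i$:*

- *(a) $c_i(h)\ge\tau_i$ for all $h\in H$, and $c_i(Y_j)\ge \tau_i$ for all $j$;*
- *(b) $k_i\le 3$ and $c_i(Y_i\setminus H)\le(3-k_i)\tau_i$.*

*Then a 3-EFX allocation can be computed in polynomial time.*

**Proof.** We maintain a list of disjoint, possibly empty *piles* of chores. Initially each $h\in H$ is an unowned pile, and each agent $i$ with $k_i=0$ owns the pile $Y_i$. The agents with $k_i\ge1$ then move once each, in any order:

> Agent $i$ takes the $k_i$ piles that are cheapest for her, owned or not, and merges them with $Y_i\setminus H$ into one pile, which she owns. Anyone whose pile was taken now owns nothing.

The number of piles is always $n+\sum(k_i-1)$, where the sum is over the agents still to move. So every move is possible, and we end with $n$ piles that partition $M$. Each agent owns at most one pile, and each unowned pile is a single chore. Owners keep their piles, and the other agents receive one unowned pile each.

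An agent with a single chore satisfies the 3-EFX condition. Now let $i$ be an agent who owns a pile at the end. If $k_i=0$, let $t=\tau_i$. Otherwise, let $t$ be her cost for the most expensive pile she took. Every pile contains an initial pile, so $t\ge\tau_i$ by (a). By (b), her own pile costs her at most
$$(3-k_i)\tau_i+k_it\le 3t .$$
When her pile was created, every other pile cost her at least $t$: by (a) if $k_i=0$, and by her choice otherwise. This remains true, because each later move takes at least one pile and never takes hers. So she too satisfies the 3-EFX condition. ∎

## 3. Prices

A *fractional allocation* is a matrix $w=(w_{ig})\ge0$ with $\sum_i w_{ig}=1$ for every chore $g$. Given prices $p_g$, the *earning* of agent $i$ is $e_i=\sum_g w_{ig}p_g$. We write $p(S)=\sum_{g\in S}p_g$.

**Lemma 2.** *Suppose that all costs are positive and $m\ge2n$. In polynomial time we can find weights $v_i>0$, prices $0<p_g\le 1$, and a fractional allocation $w$ such that:*

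- *(i) $p_g\le v_ic_i(g)$ for all $i$ and $g$;*
- *(ii) if $w_{ig}>0$, then $p_g=v_ic_i(g)$ or $p_g=1$;*
- *(iii) $\sum_i|e_i-2|\le 1$.*

**Proof.** Scale the costs to be integers in $[1,C]$. Let $P$ be the polyhedron of all $(v,p)\in\mathbb R^n\times\mathbb R^M$ with
$$p_g\le v_ic_i(g)\quad(\text{all } i,g),\qquad p_g\le1\quad(\text{all } g),\qquad p(M)=2n .$$
It contains the point with all $v_i=1$ and all $p_g=2n/m$. Summing the first constraint over $g$ shows that $v_i\ge 1/(mC)$ throughout $P$. Every coordinate is thus bounded on one side, so $P$ contains no line.

Start with $u=(1,\dots,1)$ and repeat the following round, which is the greedy Frank–Wolfe step of [7] applied to $P$:

> Find a vertex $(v,p)$ of $P$ minimizing $\sum_i v_i/u_i$, and put $y_i=v_i/u_i$. If $\max_i y_i\le(1+\frac1{2n})\min_i y_i$, stop. Otherwise set $u\leftarrow v$.

*Running time.* The vector $u$ comes from a point of $P$, so $\sum_i y_i\le n$. Suppose the round does not stop. Then $a=\max_i y_i$ and $b=\min_i y_i$ satisfy $\frac{a-b}{a+b}>\frac1{4n+1}\ge\frac1{5n}$. Replacing both $a$ and $b$ by their mean preserves $\sum_i y_i$, so by AM–GM the resulting product is at most $1$. Hence
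$$\prod_i y_i\le\frac{4ab}{(a+b)^2}=1-\Big(\frac{a-b}{a+b}\Big)^2\le1-\frac1{25n^2}.$$
The product $\prod_i u_i$ starts at $1$, is multiplied by $\prod_i y_i$ in each such round, and stays at least $(mC)^{-n}$. So there are at most $1+25n^3\ln(mC)$ rounds. After the first round, $u$ always comes from a vertex of the fixed polyhedron $P$, so each round takes polynomial time.

*The allocation.* Take an optimal dual solution in the last round, with multipliers $x_{ig}\ge0$, $z_g\ge0$ and $\mu$ for the three kinds of constraint. The dual constraints for the variables $v_i$ and $p_g$ are
$$\sum_g x_{ig}c_i(g)=\frac1{u_i},\qquad\qquad \sum_i x_{ig}+z_g=\mu .$$
By the first, some $x_{ig}$ is positive, so $\mu>0$ by the second. Therefore
$$w_{ig}=\frac{x_{ig}+z_g/n}{\mu}$$
is a fractional allocation. By complementary slackness, $x_{ig}>0$ implies $p_g=v_ic_i(g)$, and $z_g>0$ implies $p_g=1$. This proves (ii), and shows that all prices are positive. Property (i) is a constraint of $P$.

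Complementary slackness also gives
$$\mu e_i=v_i\sum_g x_{ig}c_i(g)+\frac1n\sum_g z_g=y_i+\frac1n\sum_g z_g .$$
The last term is nonnegative and independent of $i$, so the stopping rule yields $\max_i e_i\le(1+\frac1{2n})\min_i e_i$. The earnings have average $p(M)/n=2$. Hence, for every $j$,
$$|e_j-2|\le\max_i e_i-\min_i e_i\le\frac{\min_i e_i}{2n}\le\frac1n,$$
which proves (iii). ∎

## 4. Rounding

**Lemma 3.** *Let $0<p_g\le1$ be rational prices, and let $w$ be a rational fractional allocation with $\sum_i|e_i-2|\le1$. In polynomial time we can find an allocation $Y$ such that $1\le p(Y_i)\le3$ for all $i$, and $g\in Y_i$ only if $w_{ig}>0$.*

**Proof.** Consider the bipartite graph with an edge $ig$ whenever $0<w_{ig}<1$. No chore has degree one. So, as long as there is an edge, there is a cycle or a path joining two agents of degree one.

Along this cycle or path, alternately add $\theta/p_g$ to the shares $w_{ig}$ and subtract it from them, increasing $\theta$ from $0$ until some share reaches $0$ or $1$. Every chore stays fully allocated. No earning changes, except that one end of a path gains $\theta$ and the other loses $\theta$. We may choose which end gains. Each step deletes an edge, so after at most $nm$ steps we reach an integral allocation $Y$ inside the original support. The amounts $w_{ig}p_g$ keep their initial common denominator, so this takes polynomial time.

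It remains to choose the directions. The earning $e_i$ always lies in the interval
$$I_i=\big[\,p(\{g:w_{ig}=1\}),\ p(\{g:w_{ig}>0\})\,\big],$$
which can only shrink. Call $i$ *unsafe* if $I_i\not\subseteq[1,3]$. The set of unsafe agents can also only shrink. We maintain the invariant
$$\sum_{i\text{ unsafe}}|e_i-2|\le1 .$$
Only a path with an unsafe end $i$ could violate it. Such an agent has degree one, so $I_i$ has length at most $1$. Since $I_i\not\subseteq[1,3]$, it follows that $2\notin I_i$. Choose the direction that moves $e_i$ toward $2$. As $e_i$ stays in $I_i$, the term $|e_i-2|$ falls by $\theta$. The term of the other end, if present, rises by at most $\theta$. So the invariant is preserved.

At the end, $I_i=\{e_i\}=\{p(Y_i)\}$ for all $i$. An unsafe agent would have $|e_i-2|>1$, so there is none. ∎

## 5. Proof of the theorem

Let $M^+$ be the set of chores that have positive cost for every agent. It suffices to find an allocation $Y$ of $M^+$, a set $H\subseteq M^+$, and numbers $\tau_i$ satisfying (a) and (b) of Lemma 1. Indeed, we can then add each remaining chore to the bundle of an agent for whom it costs zero. This preserves (a) and (b), and Lemma 1 gives a 3-EFX allocation of $M$.

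If $|M^+|<2n$, let $Y$ give at most two chores to each agent, and take $H=M^+$ and all $\tau_i=0$. Both conditions are immediate.

Otherwise, apply Lemmas 2 and 3 to $M^+$ to obtain $v$, $p$ and $Y$. Take $H=\{g:p_g=1\}$ and $\tau_i=1/v_i$. By Lemma 2(i), $c_i(S)\ge\tau_i\,p(S)$ for every $S\subseteq M^+$. Each $h\in H$ and each $Y_j$ has price at least $1$, so (a) holds. Also $k_i\le p(Y_i)\le3$, and Lemma 2(ii) gives
$$c_i(Y_i\setminus H)=\tau_i\,p(Y_i\setminus H)=\tau_i\,\big(p(Y_i)-k_i\big)\le(3-k_i)\tau_i .$$
So (b) holds as well. ∎

## References

1. G. Qin, Q. Fang, M. Li, W. Liu and X. Chen. *Polynomial-time approximate EFX for chores via flow and matching.* arXiv:2611.07468, 2026.
2. A. Murhekar. *A polynomial-time algorithm for constant-factor EFX allocations of chores.* arXiv:2611.21387, 2026.
3. J. Garg, A. Murhekar and J. Qin. *Constant-factor EFX exists for chores.* STOC 2025. arXiv:2407.03318.
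4. J. Garg and A. Murhekar. *Existence of 2-EFX allocations of chores.* arXiv:2507.19461, 2025.
5. W. He and B. Tao. *EFX for additive chores: nonexistence, Pareto incompatibility, and bi-valued existence.* arXiv:2606.08872, 2026.
6. S. Zhou and X. Wu. *Approximately EFX allocations for indivisible chores.* Artificial Intelligence, 2024. arXiv:2109.07313.
7. B. R. Chaudhury, C. Kroer, R. Mehta and T. Nan. *Competitive equilibrium for chores: from dual Eisenberg–Gale to a fast, greedy, LP-based algorithm.* arXiv:2402.10439, 2024.
8. R. Gandhi, S. Khuller, S. Parthasarathy and A. Srinivasan. *Dependent rounding and its applications to approximation algorithms.* Journal of the ACM 53(3), 2006.
9. A. Schrijver. *Theory of Linear and Integer Programming.* Wiley, 1986.
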